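# An elementary proof of the uniqueness of symplectic models for $\mathrm{GL}_n(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the quaternion division algebra over a non-archimedean local field. We give a short proof of Verma's theorem that an irreducible admissible representation of $\mathrm{GL}_n(D)$ has at most one $\mathrm{Sp}_n(D)$-invariant linear form, up to scalars. A Gram–Schmidt argument replaces the structure theory of stabilizers and their Galois cohomology. A Baire category argument replaces the localization and constructibility theorems for invariant distributions. The proof works in every characteristic.

## 1. Introduction

Let $k$ be a non-archimedean local field and $D$ the quaternion division algebra over $k$. Write $d\mapsto\bar d$ for its standard involution and $\operatorname{tr}d=d+\bar d$. Let $J$ be the $n\times n$ antidiagonal matrix whose antidiagonal entries are $1$. The right $D$-vector space $D^n$ carries the Hermitian form $\langle v,w\rangle={}^t\bar vJw$, and the adjoint of a matrix $g$ is $g^*=J\,{}^t\bar g\,J$. Put
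$$G=\mathrm{GL}_n(D),\qquad H=\mathrm{Sp}_n(D)=\{h\in G: h^*h=1\}.$$

**Theorem.** *For every irreducible admissible complex representation $\pi$ of $G$,*
$$\dim\operatorname{Hom}_H(\pi,\mathbb C)\le 1 .$$

### Previous work

Heumos and Rallis [HR] proved the analogous theorem for $(\mathrm{GL}_{2n}(k),\mathrm{Sp}_{2n}(k))$ by the method of Gelfand and Kazhdan [GK]. The theorem above, for $k$ of characteristic zero, is due to Verma [V1, Theorem 1.1]. Recent papers [MSSS, S, V2] quote it from there, and I know of no other proof. Verma's argument uses:

1. a polar decomposition over the algebraic closure [HR];
2. Klyachko's description of the stabilizer of a pair of symplectic forms;
3. the vanishing of Galois $H^1$ for unipotent groups and for simply connected semisimple $p$-adic groups (Kneser, Bruhat–Tits);
4. the theorem that an involution preserving all orbits of an algebraic action preserves the invariant distributions, which rests on localization and on the constructibility of algebraic actions [GK], [BZ, §6];
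5. the description of the contragredient of $\pi$ due to Muić–Savin [MS] and Raghuram [R];
6. the Gelfand–Kazhdan criterion, in the form given by Prasad [P, Lemma 4.2].

An elementary proof of item 5, extending a method of Tupan, was later given in [MRV].

### What is new

We keep the Gelfand–Kazhdan strategy but assume none of these six results. There are two simplifications.

* **Items 1–3 are replaced by Proposition 2.** Every invertible self-adjoint operator has the form $c^*c=cc^*$. On a suitable cyclic subspace, $c$ is multiplication by a quaternion of prescribed norm. No stabilizer is computed and no orbits are classified.
* **Item 4 is replaced by Lemma 1.** Its proof consists of Baire's theorem and an average over a compact subgroup. The action need not be algebraic or constructible. To my knowledge this proof is new.

Lemma 1 also gives item 5 in a few lines. Section 4 contains that deduction and the classical argument behind item 6. The resulting proof covers positive characteristic as well, which [V1] excludes.

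### Background used

An *$l$-space* is a locally compact, totally disconnected Hausdorff space, and an *$l$-group* is a topological group that is an $l$-space. Write $\mathcal S(X)$ for the locally constant, compactly supported complex functions on $X$. A *distribution* is a linear form on $\mathcal S(X)$. Besides linear algebra, Haar measure and Baire's theorem, we use three textbook facts.

* **(A)** A distribution on an $l$-space $X$ with support $Z$ factors through the surjective restriction map $\mathcal S(X)\to\mathcal S(Z)$ [BZ, §1].
* **(B)** The reduced norm of a quaternion algebra, split or not, over a non-archimedean local field is surjective [W, Ch. X, §2].
* **(C)** An irreducible admissible representation $\pi$ satisfies Schur's lemma, has an irreducible admissible contragredient $\pi^\vee$, and is determined up to isomorphism by the distribution $f\mapsto\operatorname{trace}\pi(f)$ [BZ, §2].

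## 2. From orbits to distributions

**Lemma 1.** *Let a $\sigma$-compact $l$-group $\Gamma$ act continuously on an $l$-space $X$. Let $\theta$ be a homeomorphism of $X$ with $\theta^2=1$ that normalizes the action of $\Gamma$. If $\theta x\in\Gamma x$ for every $x\in X$, then every $\Gamma$-invariant distribution on $X$ is $\theta$-invariant.*

*Proof.* If $T_0$ is $\Gamma$-invariant, then $T=T_0-\theta T_0$ is $\Gamma$-invariant and $\theta T=-T$. Suppose $T\ne0$. Its support is stable under $\Gamma$ and $\theta$, so by (A) we may assume that the support is all of $X$.

Fix a compact open subgroup $K$ of $\Gamma$. The countably many sets
$$X_\gamma=\{x\in X:\theta x\in\gamma Kx\},\qquad \gamma K\in\Gamma/K,$$
cover $X$. They are closed because $K$ is compact. By Baire's theorem, some $X_\gamma$ contains a nonempty compact open set $A$. Put $\tau=\gamma^{-1}\theta$. Then $\tau T=-T$, and $\tau x\in Kx$ for all $x\in A$.

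If $F\in\mathcal S(X)$ is $K$-invariant, it follows that $(F1_{\tau A})\circ\tau=F1_A$. Hence
$$T(F\psi)=0,\qquad\text{where }\psi=1_A+1_{\tau A}. \tag{1}$$

For $f\in\mathcal S(X)$, let $f^\natural$ be its average over $K$. This is an average of finitely many translates of $f$, so $T(f^\natural)=T(f)$. Since $\psi\geq 1_A$, the function $\psi^\natural$ is strictly positive on the compact open set $KA$.

Now let $f\in\mathcal S(X)$ be supported in $A$. Define $F=f^\natural/\psi^\natural$ on $KA$ and $F=0$ elsewhere. Then $F$ is $K$-invariant and $f^\natural=F\psi^\natural=(F\psi)^\natural$. By (1),
$$T(f)=T(F\psi)=0 .$$
So $A$ does not meet the support of $T$, a contradiction. $\square$

## 3. The adjoint preserves double cosets and conjugacy classes

Assume for now that $\operatorname{char}k\ne2$, so that the elements of $D$ fixed by the involution are those of $k$. The two changes needed in characteristic $2$ are given at the end of this section.

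**Proposition 2.** *Let $V$ be a finite-dimensional nondegenerate Hermitian space over $D$, and let $a\in\operatorname{End}_D(V)$ be invertible and self-adjoint. Then $a=c^*c=cc^*$ for some $c\in\operatorname{End}_D(V)$.*

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Let $E=k[a]\subset\operatorname{End}_D(V)$. Every element of $E$ is self-adjoint, so
$$\langle v,ev\rangle\in k\qquad(v\in V,\ e\in E). \tag{2}$$

*Step 1: choose a vector.* For nonzero $e\in E$, the quadratic form $v\mapsto\langle v,ev\rangle$ on the $k$-space $V$ is nonzero. Indeed, its polarization is $\operatorname{tr}\langle v,ew\rangle$, and $\langle v,ew\rangle$ takes every value in $D$.

The algebra $E$ is a proper quotient of $k[t]$, so it has finitely many ideals. Pick a nonzero element in each nonzero ideal. Since $k$ is infinite, there is a vector $v$ at which none of the corresponding quadratic forms vanishes. The linear form
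$$\ell:E\to k,\qquad \ell(e)=\langle v,ev\rangle,$$
then has no nonzero ideal in its kernel. The radical of the bilinear form $\ell(ee')$ is an ideal contained in $\ker\ell$, so this bilinear form is nondegenerate.

*Step 2: split off the subspace generated by $v$.* Let $B=E\otimes_kD$, with involution $\overline{e\otimes d}=e\otimes\bar d$. Extend $\ell$ to $B\to D$ by $\ell(e\otimes d)=\ell(e)d$. The map
$$j:B\to V,\qquad j(e\otimes d)=(ev)d,$$
is $E$-linear and right $D$-linear. Since $\ell(E)\subset k$ is central in $D$, we have
$$\langle j(b),j(b')\rangle=\ell(\bar b\,b')\qquad(b,b'\in B). \tag{3}$$

A $k$-basis of $E$ is a $D$-basis of $B$, and in this basis the Gram matrix of (3) is invertible by Step 1. So $j$ identifies $B$ with a nonzero, nondegenerate, $a$-stable subspace $W$ of $V$. We have $V=W\oplus W^\perp$, and $W^\perp$ is $a$-stable. By induction it suffices to construct $c$ on $W$.

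By (3), the adjoint of left multiplication by $q\in B$ is left multiplication by $\bar q$. So we only need an element $q\in B$ whose quaternion norm $N(q)=\bar qq=q\bar q\in E$ equals $a$.

*Step 3: solve the norm equation.* Let $\mathfrak n$ be the nilradical of $E$. Then $E/\mathfrak n$ is a product of finite extensions of $k$. Applying (B) to each factor and lifting, we find $q\in B$ with $N(q)\equiv a\pmod{\mathfrak n}$. Since $a$ is a unit,
$$a=N(q)(1+u)\qquad\text{for some }u\in\mathfrak n. \tag{4}$$
The binomial series, which terminates, gives $s\in E$ with $s^2=1+u$. Then $N(qs)=a$. $\square$

**Corollary 3.** *For every $g\in G$ we have $g^*\in HgH$.*

*Proof.* Write $g^*g=c^*c=cc^*$. Then $h_1=gc^{-1}$ and $h_2=g(c^*)^{-1}$ satisfy $h_i^*h_i=1$, so they lie in $H$. Finally,
$$g^*=(h_1c)^*=c^*h_1^{-1}=h_2^{-1}gh_1^{-1}. \qquad\square$$

The corresponding statement for conjugacy classes is well known.

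**Lemma 4.** *Every $g\in G$ is conjugate in $G$ to $g^*$.*

*Proof.* Over an algebraic closure $L$ of $k$, the algebra $M_n(D)$ becomes $M_{2n}(L)$. By the Skolem–Noether theorem, $*$ becomes transposition followed by an inner automorphism. A matrix over a field is conjugate to its transpose. Hence the $k$-linear equation $yg=g^*y$ has a solution over $L$ with $\det y\ne0$. Since $k$ is infinite, it also has such a solution in $M_n(D)$. $\square$

**Characteristic 2.** Here we add (2) to the hypotheses of Proposition 2. This condition passes to $W^\perp$. It also holds for $a=g^*g$ on $D^n$, which is the only case needed. Indeed, $\langle w,w\rangle$ is a sum of reduced traces and norms, so it lies in $k$, and
$$\langle v,a^{2m}v\rangle=\langle a^mv,a^mv\rangle,\qquad \langle v,a^{2m+1}v\rangle=\langle ga^mv,ga^mv\rangle .$$

In Step 3, instead of taking a square root, choose $\omega\in D$ with $\operatorname{tr}\omega=1$. The norm is multiplicative, and $N(1+u\omega)=1+u+u^2N(\omega)$. So if (4) holds with $u\in\mathfrak n^r$, replacing $q$ by $q(1+u\omega)$ gives (4) with a new $u\in\mathfrak n^{2r}$. After finitely many steps, $u=0$. Nothing else in the paper depends on the characteristic.

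## 4. Proof of the Theorem

Apply Lemma 1 to $X=G$ and $\theta(g)=g^*$. This involution normalizes the two-sided action of $H\times H$ and the conjugation action of $G$. It preserves their orbits, by Corollary 3 and Lemma 4. Therefore:

> **(†)** A distribution on $G$ that is $H$-bi-invariant, or conjugation-invariant, is invariant under $g\mapsto g^*$.

The rest is the argument of Gelfand and Kazhdan. The group $G$ is unimodular, so its Haar measure is preserved by inversion and by the anti-involution $*$. For $f\in\mathcal S(G)$, put $f^*(g)=f(g^*)$ and $\check f(g)=f(g^{-1})$. Writing convolution as juxtaposition, we have $(f_1f_2)^*=f_2^*f_1^*$. Let $M$ be the space of $\pi$ and $M^\vee$ its smooth dual.

**The contragredient.** Put $\pi'(g)=\pi(g^*)^{-1}$. Applying (†) to the character of $\pi$ gives
$$\operatorname{trace}\pi'(f)=\operatorname{trace}\pi\big((\check f)^*\big)=\operatorname{trace}\pi(\check f)=\operatorname{trace}\pi^\vee(f).$$
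By (C), $\pi^\vee\cong\pi'$. So there is a linear bijection $\iota:M^\vee\to M$ with
$$\iota\big(\xi\circ\pi(g)\big)=\pi(g^*)\,\iota(\xi)\qquad(\xi\in M^\vee,\ g\in G). \tag{5}$$
Integrating, we also have $\iota(\xi\circ\pi(f))=\pi(f^*)\iota(\xi)$ for $f\in\mathcal S(G)$.

**Uniqueness.** Let $\lambda,\mu\in\operatorname{Hom}_H(\pi,\mathbb C)$ with $\lambda\neq0$. For $f\in\mathcal S(G)$, put
$$\lambda_f=\lambda\circ\pi(f),\qquad \mu_f=\mu\circ\pi(f).$$
These forms lie in $M^\vee$. The maps $f\mapsto\lambda_f$ and $f\mapsto\mu_f$ intertwine right translation with $\pi^\vee$. The first is nonzero, hence surjective.

Consider the distribution $T(f)=\mu(\iota\lambda_f)$. It is left $H$-invariant because $\lambda$ is $H$-invariant. It is right $H$-invariant by (5) and the invariance of $\mu$. So (†) gives $T(f_1f_2^*)=T(f_2f_1^*)$. By the integrated form of (5), this says
$$\mu_{f_2}(\iota\lambda_{f_1})=\mu_{f_1}(\iota\lambda_{f_2})\qquad(f_1,f_2\in\mathcal S(G)).$$

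As $f_2$ varies, $\iota\lambda_{f_2}$ runs through all of $M$. Thus $\lambda_{f_1}=0$ implies $\mu_{f_1}=0$. Consequently $\lambda_f\mapsto\mu_f$ is a well-defined $G$-endomorphism of $M^\vee$. By Schur's lemma it is a scalar $z$, so $(\mu-z\lambda)\circ\pi(f)=0$ for all $f$. Every vector of $M$ is fixed by some $\pi(f)$. Hence $\mu=z\lambda$. $\blacksquare$

## Sources of the ideas

Section 4 follows [GK], as adapted in [P] and [R]. The link between stability of a double coset and the existence of a representative commuting with its adjoint appears, for closed double cosets, in [AG] and [C]. Splitting off nondegenerate cyclic subspaces is a classical device in the theory of pairs of forms. Baire's theorem has long been used to study orbit spaces, for example by Glimm [Gl].
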